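\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{corC}{Corollary C}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\newcommand{\A}{\mathbf A}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}\newcommand{\fP}{\mathfrak P}
\newcommand{\wh}{\widehat}\newcommand{\ol}{\overline}\newcommand{\x}{\times}
\newcommand{\desc}{{\rm desc}}
\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cl}{Cl}\DeclareMathOperator{\Nrd}{Nrd}\DeclareMathOperator{\Lie}{Lie}

\title{Finite descent on Shimura curves over ring class towers}
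\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K\neq\Q(\sqrt{-1}),\Q(\sqrt{-3})$ be an imaginary quadratic field and $p$ a prime. For almost all quaternion discriminants $D$ composed of primes inert in $K$, we show that over every ring class field of $p$-power conductor, each adelic point of the Shimura curve $X^D$ which survives finite descent is a Heegner point. This determines the points of $X^D$ over the whole tower and shows that finite descent cuts out the rational points in every layer.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{St}, Stoll conjectured that the rational points of a curve of genus at least two over a number field are cut out among its adelic points by descent along finite \'etale covers. He proved this when the Jacobian has a nonzero quotient with finite Mordell--Weil and Shafarevich--Tate groups; see \cite{HV} for another approach to modular curves over $\Q$. Parshin and Zarhin \cite{ZP} conjectured that such a curve has only finitely many points over a cyclotomic $\Z_p$-extension, and the results in this direction likewise use a quotient of the Jacobian of finite rank (see \cite{Ra}, \cite{SV}). We study both questions for Shimura curves along ring class towers, where such quotients do not exist.

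Fix an imaginary quadratic field $K$ with $\cO_K^\x=\{\pm1\}$ and a prime $p$. Let $K[f]$ be the ring class field of conductor $f$, and put $L=\bigcup_nK[p^n]$. Let $\cD$ be the set of integers $D>1$ which are products of an even number of distinct primes inert in $K$. For $D\in\cD$, let $X^D$ be the Shimura curve of discriminant $D$ and level one. A \emph{Heegner point} is a point of $X^D$ with complex multiplication by an order of $K$. For a curve $C$ over a number field $F$, let $C(\A_F)^\desc$ be the set of adelic points which survive finite descent (\S\ref{SS:descent}).

\begin{thmA}[Theorem \ref{T:main} and Proposition \ref{P:density}]
There is a subset $\cD_0\subset\cD$ of relative density one with the following property. If $D\in\cD_0$, then for every number field $F$ with $K\subset F\subset L$,
\[X^D(\A_F)^\desc=X^D(F),\]
and every point of this set is a Heegner point.
\end{thmA}

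The set $\cD_0$ does not depend on $F$, so we may pass to the limit.

\begin{corB}
Let $D\in\cD_0$. Every point of $X^D(L)$ is a Heegner point. If the anticyclotomic $\Z_p$-extension $K_\infty$ of $K$ is not equal to $L$, then $X^D(K_\infty)$ is finite.
\end{corB}

When $p\nmid D$, the set $X^D(L)$ is infinite, and each simple factor of the Jacobian has infinite rank over $L$ by Cornut and Vatsal \cite{CV2}.

\begin{corC}
Let $D$ and $F$ be as in Theorem A. If a smooth projective geometrically connected curve $C/F$ has a non-constant map to $X^D$, then $C(\A_F)^\desc=C(F)$. In particular, this holds for $X_0^D(N)$ for every level $N$.
\end{corC}

One reason for our interest in this equality is the preprint \cite{OA}, according to which it implies Grothendieck's section conjecture for $C/F$. Granting that result, the section conjecture holds for all curves in Corollary C. We make no other use of \cite{OA}. Previously, Jordan \cite{Jo}, Skorobogatov \cite{Sk} and Arai \cite{Ar} used the isogeny character at a prime factor of $D$ to show that $X^D$ has \emph{no} points over certain fixed number fields. Here the fields have unbounded degree and carry many points.

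The proof runs as follows. A point of $X^D(\A_F)^\desc$ gives a projective $\ell$-adic Galois representation, whose image is pro-solvable if $\ell\mid D$. An inert prime $r\ne p$ has residue field $\F_{r^2}$ throughout $L$, and for most $D$ this forces the representation to be trivial at all places above a prescribed finite set of such $r$. Using Ribet's lemma \cite{Ri} and Fontaine's ramification bound \cite{Fo}, we deduce that the image is abelian, provided that two families of ray class groups stabilize along the tower. We then recover a Heegner point in the manner of \cite{HV}.

The stabilization (Theorem \ref{T:ray}) is an analogue of Washington's theorem \cite{Wa}. We obtain it by reducing elliptic units at a supersingular prime, to order zero and to order one. Their character components become toric sums on a definite quaternion algebra, and we prove that these do not vanish by the method of Vatsal \cite{Va} and Cornut \cite{Co}, following the treatment in \cite{CH}. The order-zero link between elliptic units and toric sums also appears in \cite{DHRV}.

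We do not treat every $D\in\cD$. The set $\cD_0$ is not effective, because the proof depends on Ratner's theorem through \cite{CV1}.

Notation is fixed in \S\ref{S:not}. Toric sums are treated in \S\ref{S:toric}, ray class groups in \S\ref{S:units}, and Shimura curves in \S\ref{S:main}.

\section{Notation and definitions}\label{S:not}

\subsection{Ring class fields}
For a ring $R$, put $R_v=R\otimes\Z_v$ and $\wh R=R\otimes\wh\Z$. A superscript $(q)$ omits the component at $q$. Write $\cO_K=\Z+\Z\omega$ and $\cO_f=\Z+f\cO_K$, and let $d_K$ be the discriminant of $K$. The words \emph{inert} and \emph{split} refer to $K$ unless another field is named.

We have $\Gal(K[f]/K)=\wh K^\x/K^\x\wh\cO_f^\x$ and $\Gal(K[f]/K[1])=\prod_{v\mid f}\cO_{K,v}^\x/\cO_{f,v}^\x$, where the factor at $v$ is generated by inertia above $v$. If $r\nmid f$ is inert, then $r\cO_K$ splits completely in $K[f]$.

\begin{lm}\label{L:dihedral}
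Let $N/K$ be a finite extension unramified outside a set $S$ of rational primes. Assume one of the following:
\begin{enumerate}
\item $N/\Q$ is Galois and every element outside $\Gal(N/K)$ has order two;
\item $r\cO_K$ splits completely in $N$ for all but finitely many inert $r$.
\end{enumerate}
Then $N\subset K[f]$ for some $f$ whose prime factors lie in $S$.
\end{lm}
\begin{proof}
By Chebotarev's theorem, (2) implies (1) for the Galois closure of $N/\Q$. Under (1), complex conjugation acts on $\Gal(N/K)$ by inversion. So this group is abelian, and $N$ lies in a ring class field by \cite[Theorem 9.18]{Cox}. The description of inertia above lets us remove from $f$ the primes outside $S$.
\end{proof}

\subsection{Admissible primes}
Call a prime $\ell\ne p$ \emph{admissible} if it is inert, $\ell\equiv1\pmod{12}$, and $p\nmid(\ell+1)/2$. These primes have positive density. Indeed, $K\not\subset\Q(\mu_{12})$, and for $p\ge5$ the first two conditions leave at least $(p-1)/2\geq2$ classes modulo $p$.

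Fix an admissible $\ell$ and put
\[L_n=K[p^n],\qquad M_n=K[\ell p^n].\]
The extension $M_n/L_n$ is cyclic of degree $\ell+1$ and totally ramified above $\ell$, and $\sqrt\ell\in M_n$ by genus theory. Let $\fP$ denote the product of the primes of $M_n$ above $\ell$.

\subsection{Descent}\label{SS:descent}
Let $C$ be a smooth projective geometrically connected curve over a number field $F\supset K$. The set $C(\A_F)^\desc$ consists of the $(x_v)\in\prod_{v\nmid\infty}C(F_v)$ such that, for every torsor over $C$ under a finite \'etale $F$-group $G$, the classes of the fibres at the $x_v$ come from one class in $H^1(F,G)$. This set contains $C(F)$. We use two results of Stoll.
\begin{itemize}
\item[(D1)] Morphisms of curves and finite extensions of $F$ map descent sets into descent sets \cite[\S5]{St}.
\item[(D2)] Let $C$ have positive genus and let $Z\subset C$ be a finite subscheme. If $x\in C(\A_F)^\desc$ and $x_v\in Z(F_v)$ for a set of $v$ of density one, then $x\in Z(F)$ \cite[Theorem 8.2]{St}.
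\end{itemize}

\section{Toric sums modulo a prime}\label{S:toric}

\subsection{The setting}
We consider an integer $c\in\{1,\ell\}$, an inert prime $q\ne p$, and a prime $s\ge5$ with $s\neq p$, in one of two cases:
\begin{itemize}
\item[(I)] $q\nmid c$ and $s\mid q+1$; moreover $s=\ell$ if $c=\ell$.
\item[(II)] $c=q=s=\ell$.
\end{itemize}
Put $F_n=K[cp^n]$ and $G_n=\Gal(F_n/K)$. Let $I=\cO_{K,\ell}^\x/\cO_{c,\ell}^\x\subset G_n$; this group is trivial if $c=1$. A character of $G_n$ is \emph{primitive} if it does not factor through $G_{n-1}$.

Let $B\supset K$ be the quaternion algebra ramified at $q$ and $\infty$, and let $B^1$ be its norm one group. Identify $\wh B^{(q)}$ with $\End_{\wh\Q^{(q)}}(\wh K^{(q)})$ so that $K$ acts by multiplication. For $v\ne q$, put $U_v=\GL(\cO_{c,v})$. Define $g_n,\mathbf n(x)\in B_p^\x$ by
\[g_n:(1,\omega)\mapsto(1,p^n\omega),\qquad \mathbf n(x):(1,\omega)\mapsto(1+x\omega,\omega).\]
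For $v\mid d_K$, let $\pi_v$ be a uniformizer of $K_v$.

Let $k$ be a finite field of characteristic $s$ containing $\mu_{2p}$, and write $\mu_{p^\infty}(k)=\mu_{p^a}$. Let $\cA$ be the space of functions $B^\x\backslash\wh B^\x\to k$ fixed by an open subgroup, with $\wh B^\x$ acting by right translation. Let $\cA^0$ be the subspace fixed by $\wh B^1$. On $U_v$-fixed vectors put $T_v=\sum_hh$, where $h\cO_{c,v}$ runs over the sublattices of index $v$ in $\cO_{c,v}$.

\begin{lm}\label{L:Ihara}
Let $v\ne q$. Each of the following operators is injective on the $U_v$-fixed vectors of $\cA/\cA^0$:
\begin{enumerate}
\item $S_\zeta=\sum_{j\bmod p^a}\zeta^j\mathbf n(j/p^a)$, where $v=p$ and $\zeta\in k$ has order $p^a$;
\item $1+\epsilon\pi_v$, where $v\mid d_K$ and $\epsilon\in k$;
\item $\sum_{t\in I}\chi(t)t$, where $v=c=\ell$ and $\chi:I\to k^\x$ is non-trivial.
\end{enumerate}
\end{lm}
\begin{proof}
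Suppose that the class of $\Phi\in\cA$ is fixed by $B_v^1=\SL_2(\Q_v)$. Then $h\mapsto h\Phi-\Phi$ is a homomorphism from this perfect group to $\cA^0$, so it is zero. Strong approximation gives $\Phi\in\cA^0$. It is therefore enough to show that a $U_v$-fixed vector $w$ in the kernel is fixed by $B_v^1$.

In (1), conjugation by diagonal elements of $U_p$ gives $S_{\zeta'}w=0$ for all $\zeta'$ of order $p^a$. By Fourier inversion, $\mathbf n(1/p)w=w$. The element $\mathbf n(1/p)$ and $\SL_2(\Z_p)$ generate $\SL_2(\Q_p)$.

In (2), $w$ is fixed by $U_v$ and $\pi_vU_v\pi_v^{-1}$. These are the stabilizers of two adjacent lattices, so they generate a group containing $B_v^1$.

In (3), the rule $h\cO_{c,\ell}\mapsto hw$ gives a $\GL(\cO_{K,\ell})$-equivariant map on the permutation module of the sublattices of index $\ell$ in $\cO_{K,\ell}$. It kills a nonzero element of degree zero. The degree zero part is the Steinberg module, which is irreducible in characteristic $s=\ell$, so all of it is killed. Thus $w$ is fixed by $\GL(\cO_{K,\ell})$ and $U_\ell$, and we conclude as in (2).
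\end{proof}

We need the following case of \cite[Corollary 2.10]{CV1}.

\begin{prop}[Cornut--Vatsal]\label{P:CV}
Let $U\subset\wh B^\x$ be a compact open subgroup. Let $t_1,\dots,t_m\in\wh K^\x$ have $p$-components which are pairwise distinct modulo $K^\x\Q_p^\x$. If $n$ is sufficiently large, then for all $t\in\wh K^\x$ and $b_1,\dots,b_m\in\wh B^1$ there is $t'\in\wh K^\x$ with
\[t_it'g_n\in B^\x\,t_itg_nb_i\,U\qquad(1\le i\le m).\]
\end{prop}

\subsection{Non-vanishing}

\begin{prop}\label{P:nonvan}
Let $\Phi\in\cA$ satisfy the following conditions.
\begin{itemize}
\item[(a)] For all $v\ne q$, $\Phi$ is fixed by $U_v$ and $T_v\Phi-(v+1)\Phi$ is constant.
\item[(b)] The function $f_n(t)=\Phi(tg_n)-\Phi(tg_{n-1})$ on $\wh K^\x$ factors through $G_n$.
\item[(c)] $\Phi\notin\cA^0$.
\end{itemize}
Let $n$ be sufficiently large and let $\chi:G_n\to\ol k^\x$ be primitive. In case {\rm(II)}, assume that $\chi f_n$ is $I$-invariant. Then $\sum_{\sigma\in G_n}\chi(\sigma)f_n(\sigma)\ne0$.
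\end{prop}
\begin{proof}
Write
\[\varprojlim G_n=\wh K^\x/K^\x\Z_p^\x\wh\cO_c^{(p)\x}=H\x\Gamma\]
with $H$ finite and $\Gamma\simeq\Z_p$. Enlarge $k$ to contain the values of all characters of $H$. For large $n$, the image $\Gamma_n$ of $\cO_{p^n,p}^\x$ lies in $\Gamma$, and $G_n=H\x\Gamma/\Gamma_n$. A primitive $\chi$ is faithful on $\Gamma/\Gamma_n$.

Suppose that the sum vanishes. Then $\sum_\sigma\chi(\sigma)f_n(t\sigma)=0$ for every $t$. The degree $[k(\chi):k]$ is a power of $p$, and a $p$-power root of unity outside $k$ has trace zero to $k$. Taking traces, we get
\begin{equation}\label{E:trace}
\sum_{\delta\in H}\chi(\delta)\sum_{z\in\Gamma_{n-a}/\Gamma_n}\chi(z)f_n(t\delta z)=0\qquad(t\in\wh K^\x).
\end{equation}

We compute the inner sum. For $n\ge2a$, the map $j\mapsto z_j=1+jp^{n-a}\omega$ is an isomorphism $\Z/p^a\simeq\Gamma_{n-a}/\Gamma_n$. Hence $\chi(z_j)=\zeta^j$ with $\zeta$ of order $p^a$. We have
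\[z_jg_n\cO_{K,p}=\Z_pz_j+\Z_pp^n\omega=g_n\mathbf n(j/p^a)\cO_{K,p},\]
while $z_jg_{n-1}\cO_{K,p}$ depends only on $j$ modulo $p^{a-1}$. Therefore
\[\sum_z\chi(z)f_n(tz)=(S_\zeta\Phi)(tg_n).\]

Let $H_1\subset H$ consist of the classes of ideles $t$ with $t_p=1$. For such $t$, some power of $t$ lies in $\alpha\Z_p^\x\wh\cO_c^{(p)\x}$ with $\alpha\in K^\x$, and the $p$-component shows that $\alpha\in\Q$. So the ideal of $t$ is fixed by conjugation. It follows that
\[H_1=I\x\prod_{v\mid d_K,\ v\ne p}\langle\pi_v\rangle,\]
where each $\pi_v$ has order two. The product is direct by the same argument applied to the first power of $t$.

Let $t_1=1,t_2,\dots,t_m\in\wh K^\x$ represent $H/H_1$. Their $p$-components are distinct modulo $K^\x\Q_p^\x$. Put
\[\Psi=S_\zeta\prod_{v\mid d_K,\ v\neq p}(1+\chi(\pi_v)\pi_v)\,\Phi',\]
where $\Phi'=\sum_{t\in I}\chi(t)t\Phi$ in case (I) and $\Phi'=\Phi$ in case (II). Since $\ell+1\neq0$ in $k$ in case (II), equation \eqref{E:trace} becomes
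\begin{equation}\label{E:relation}
\sum_{i=1}^m\chi(t_i)\Psi(t_itg_n)=0\qquad(t\in\wh K^\x).
\end{equation}

We claim that $\Psi\notin\cA^0$. If $c=\ell$ and $\chi|_I=1$ in case (I), then (a) shows that $\Phi'$ is, up to a constant, $\ell+1$ times a translate of $\Phi$. In the other cases $\Phi'\notin\cA^0$ by (c) and Lemma \ref{L:Ihara}(3). Parts (1) and (2) of that lemma now give the claim.

The function $\Psi$ depends only on $\zeta$ and $\chi|_H$, so it ranges over a finite set independent of $n$. Choose $U$ fixing all these functions and apply Proposition \ref{P:CV} to $(b,1,\dots,1)$. Subtracting \eqref{E:relation} for $t$ from \eqref{E:relation} for $t'$, we obtain $\Psi(tg_nb)=\Psi(tg_n)$ for all $t\in\wh K^\x$ and $b\in\wh B^1$. So $\Psi$ is $\wh B^1$-invariant on
\[Y=B^\x\wh K^\x g_n\wh B^1=\{y:\eta(\Nrd y)=\eta(\Nrd g_n)\},\]
where $\eta$ is the quadratic character of $K/\Q$.

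Since $s\geq5$, there is an inert prime $v\nmid cpq$ with $s\nmid v+1$. As $S_\zeta$ kills constants, $T_v\Psi=(v+1)\Psi$. The elements defining $T_v$ carry the complement of $Y$ into $Y$ and normalize $\wh B^1$. Hence $\Psi$ is also $\wh B^1$-invariant off $Y$, contradicting the claim.
\end{proof}

\section{Elliptic units and ray class groups}\label{S:units}

\subsection{An index formula}
Let $\Delta$ be the discriminant function on lattices. For lattices $\Lambda,\Lambda'\subset K$ stable under $\cO_f$, the quotient $\Delta(\Lambda)/\Delta(\Lambda')$ lies in $K[f]$. We normalize the reciprocity map so that $t\in\wh K^\x$ sends it to $\Delta(t\Lambda)/\Delta(t\Lambda')$. The element
\[u_n=\Delta(\cO_{cp^n})/\Delta(\cO_{cp^{n-1}})\in F_n\]
is a $p$-unit \cite[Chapters 11 and 12]{La}. For each prime $v$ there is a constant $C_v$ with
\begin{equation}\label{E:dist}
\prod_{[\Lambda:\Lambda']=v}\Delta(\Lambda')=C_v\,\Delta(\Lambda)^{v+1},
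\end{equation}
because the ratio is a modular function of level one with no zeros or poles in the upper half plane.

Let $n\ge2$, and put $e_n=1-p^{-1}\sum_{\sigma\in\Gal(F_n/F_{n-1})}\sigma$. The primes above $p$ are totally ramified in $F_n/F_{n-1}$. Hence $e_nu_n$ lies in $\mathcal E_n=e_n(\cO_{F_n}^\x\otimes\Z_s)$. Put $\mathcal C_n=\Z_s[G_n]e_nu_n$. The number $w_n$ of roots of unity in $F_n$ divides $24$, so $\mathcal E_n$ is $\Z_s$-free, of the same rank as $e_n\Z_s[G_n]$.

\begin{lm}\label{L:index}
We have $[\mathcal E_n:\mathcal C_n]=\#\,e_n(\Cl(F_n)\otimes\Z_s)$.
\end{lm}
\begin{proof}
Put $\nu(\Lambda)=\log({\rm vol}(\C/\Lambda)^6|\Delta(\Lambda)|)$. Then
\[\log|t\,u_n|=\nu(t\cO_{cp^n})-\nu(t\cO_{cp^{n-1}})-6\log p.\]
The last two terms disappear on summing against a primitive complex character $\chi$. If $\chi$ has conductor $cp^n$, Kronecker's limit formula for ring class characters \cite{Me} gives
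\[\sum_{\sigma\in G_n}\chi(\sigma)\log|\sigma u_n|=-12L'(0,\chi).\]
If $c=\ell$ and $\chi$ has conductor $p^n$, then \eqref{E:dist} gives the same formula with an extra factor $\ell+1$, which is prime to $s=\ell$.

Let $h_n$ and $R_n$ be the class number and regulator of $F_n$. Up to a power of $2$, $R_n$ is the covolume of the image of $\cO_{F_n}^\x$ under $x\mapsto\sum\log|\sigma x|\,\sigma^{-1}$, relative to the augmentation ideal of $\Z[G_n]$. After inverting $p$, both lattices are split by $e_n$, and their $(1-e_n)$-parts are the corresponding lattices for $F_{n-1}$. So the $e_n$-part of the units has covolume $R_n/R_{n-1}$, up to powers of $2$ and $p$.

The submodule generated by $e_nu_n$ has covolume $\prod_\chi|\sum_\sigma\chi(\sigma)\log|\sigma u_n||$, with $\chi$ running over the primitive characters. By the class number formula,
\[\prod_\chi L'(0,\chi)=\frac{h_nR_nw_{n-1}}{h_{n-1}R_{n-1}w_n}.\]
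The index is thus the $s$-part of $h_n/h_{n-1}$, as required.
\end{proof}

\subsection{Supersingular reduction}
Let $W$ be the ring of integers in the completed maximal unramified extension of a completion of $K[c]$ at $q$. Let $\varpi$ be a uniformizer taken from that completion. There is an elliptic curve $E/W$ with endomorphism ring $\cO_c$, and its reduction is supersingular. In case (II) it is a quasi-canonical lifting of level one, so its Hasse invariant has the valuation of $\varpi$ \cite[Proposition 5.3]{Gr}. Choose the embedding of $\ol\Q$ at $q$ so that $j(E)=j(\cO_c)$.

Take $B=\End(E\bmod\varpi)\otimes\Q$. The uniformization $\C/\cO_c$ identifies the prime-to-$q$ rational Tate module with $\wh K^{(q)}$, as in \S\ref{S:toric}. We define an ideal $\mathfrak a$ and a homomorphism $\psi$ as follows.
\begin{itemize}
\item[(I)] $\mathfrak a=(\varpi)$, and $\psi:\F_{q^2}^\x\to\F_s$ is any surjection.
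\item[(II)] $\mathfrak a=(\varpi^2)$, so $W/\mathfrak a=\ol\F_\ell[\varpi]/(\varpi^2)$, and $\psi(a_0+a_1\varpi)=a_1/a_0$.
\end{itemize}

\begin{prop}\label{P:Phi}
For $k$ large enough, there is $\Phi\in\cA$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)} of Proposition \ref{P:nonvan}, with $f_n(\sigma)=\psi(\sigma u_n\bmod\mathfrak a)$.
\end{prop}
\begin{proof}
For $g\in\wh B^{(q)\x}$, let $\Lambda_g\subset K$ be the lattice with completion $g\wh\cO_c$. It defines a curve $E_g/W$ with a prime-to-$q$ quasi-isogeny from $E$. Transport a generator $\xi$ of the invariant differentials of $E$ to $\xi_g$ on $E_g$. Then
\[\vartheta(g):=\Delta(\Lambda_g)/\Delta(\cO_c)=\Delta(E_g,\xi_g)/\Delta(E,\xi)\in W^\x.\]

The ring $R=\End(E\bmod\mathfrak a)$ is an order in $B$, by Drinfeld's rigidity lemma. Its action $\Lie:R\to W/\mathfrak a$ kills $q$, so it extends to $R_q$. An element $\gamma\in B^\x\cap R_q^\x$ induces an isomorphism $E_g\simeq E_{\gamma g}$ modulo $\mathfrak a$, which pulls $\xi_{\gamma g}$ back to $\Lie(\gamma)\xi_g$. Hence $\vartheta(\gamma g)\equiv\Lie(\gamma)^{-12}\vartheta(g)$ modulo $\mathfrak a$. By weak approximation, we can therefore define $\Phi$ on $\wh B^\x$ by
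\[\Phi(\beta\cdot(u,g))=\psi\bigl(\Lie(u)^{12}\vartheta(g)\bigr)\qquad(\beta\in B^\x,\ u\in R_q^\x,\ g\in\wh B^{(q)\x}).\]
In case (I) the argument of $\psi$ does lie in $\F_{q^2}$, because $\vartheta(g)$ belongs to a ring class field of conductor prime to $q$. The function $\Phi$ is fixed by an open subgroup, so it takes finitely many values.

Condition (a) follows from \eqref{E:dist}. Writing $\wh K^\x=K^\x(\cO_{c,q}^\x\x\wh K^{(q)\x})$, we obtain the formula for $f_n$ from the reciprocity law, and this gives (b). It remains to prove (c).

In case (I), let $u\in K_q^\x$ be a root of unity of order $q+1$. It has norm one, and $\Phi(u)-\Phi(1)=12\psi(\Lie u)\ne0$ since $s\mid q+1$ and $s\ge5$.

In case (II), suppose that $\Phi\in\cA^0$, and consider the unit $\varphi=\Delta(p^2\tau)/\Delta(\tau)$ on the stack $Y_0(p^2)$ over $\ol\F_\ell$. A cyclic sublattice of index $p^2$ is $p$ times a translate by $B_p^1$. So $\psi$ vanishes on the value of $\varphi$ at each pair $(E_g,C)\bmod\varpi^2$, where $C$ is cyclic of order $p^2$.

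Such a pair is a tangent vector at a supersingular point. It is nonzero because its Hasse invariant is nonzero. Every supersingular point occurs, since any two supersingular curves are isogenous by an isogeny of degree prime to $\ell$. Thus $d\varphi/\varphi$ vanishes at all supersingular points.

By the Kodaira--Spencer isomorphism, $d\varphi/\varphi$ is a modular form of weight two modulo $\ell$. It is nonzero, since its expansion begins $(p^2-1)+24e^{2\pi i\tau}$. The Hasse invariant has simple zeros and weight $\ell-1>2$. Dividing by it gives a nonzero holomorphic form of negative weight, which is impossible.
\end{proof}

\subsection{Stabilization}

\begin{thm}\label{T:ray}
There are an integer $n_0\geq 2$ and a finite Galois extension $\cM/\Q$, containing $M_{n_0}$ and unramified over $K$ outside $p\ell$, such that for all $n\ge n_0$ the field $\cM L_n$ contains
\begin{enumerate}
\item every abelian $s$-extension of $L_n$ of conductor dividing $\ell$, for each prime $s\mid(\ell+1)/2$;
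\item every abelian $\ell$-extension of $M_n$ of conductor dividing $\fP^2$.
\end{enumerate}
\end{thm}
\begin{proof}
For (1) take $c=1$, $q=\ell$ and $\mathfrak m=(\ell)$. For (2) take $c=s=\ell$, $\mathfrak m=\fP^2$, and an inert prime $q\neq p$ with $q\equiv-1\pmod\ell$. Both triples belong to case (I). Let $n$ be large.

The map $x\mapsto\sum_\sigma\psi(\sigma x)\sigma^{-1}$ identifies $(\cO_{F_n}/q)^\x\otimes\F_s$ with $\F_s[G_n]$. By Propositions \ref{P:nonvan} and \ref{P:Phi}, no primitive character kills the image of $u_n$. That image is therefore a unit in $e_n\F_s[G_n]$. So $\mathcal C_n$ maps onto $e_n\F_s[G_n]$, which has the same dimension as $\mathcal E_n/s\mathcal E_n$. Nakayama's lemma gives $\mathcal C_n=\mathcal E_n$, and Lemma \ref{L:index} gives
\begin{equation}\label{E:Cl}
e_n(\Cl(F_n)\otimes\Z_s)=0.
\end{equation}

Next we show that $\mathcal E_n$ maps onto $e_n((\cO_{F_n}/\mathfrak m)^\x\otimes\Z_s)$. For (1) this follows from what we have just proved. For (2) we use the map $\psi$ of case (II). It satisfies $\psi(\sigma x)=\theta(\sigma)\psi(x)$ for $\sigma\in I$, where $\theta(\sigma)=\sigma\varpi/\varpi\bmod\varpi$ is a character of order $\ell+1$. The $\ell$-part of $(\cO_{M_n}/\fP^2)^\x$ is a sum of copies of $\F_{\ell^2}$ indexed by $G_n/I$. After tensoring with $\ol\F_\ell$, the map
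\[x\mapsto\Bigl(\sum_\sigma\psi(\sigma x)\sigma^{-1},\ \sum_\sigma\psi(\sigma x)^\ell\sigma^{-1}\Bigr)\]
identifies it with the product of the two direct factors of $\ol\F_\ell[G_n]$ on which $I$ acts by $\theta$ and $\theta^{-1}$. By Propositions \ref{P:nonvan} and \ref{P:Phi}, the first component of $u_n$ is a unit in the $e_n$-part of the first factor. Applying Frobenius to the coefficients gives the same for the second. So $e_nu_n$ generates the $e_n$-part, as claimed.

Together with \eqref{E:Cl}, this shows that $e_n$ kills the $s$-part of the ray class group $\Cl_{\mathfrak m}(F_n)$. Since $F_n/F_{n-1}$ has degree $p\ne s$ and is unramified at $\ell$, the norm
\[\Cl_{\mathfrak m}(F_n)\otimes\Z_s\to\Cl_{\mathfrak m}(F_{n-1})\otimes\Z_s\]
is an isomorphism. Choose $n_0$ so that this holds for all $n>n_0$ in each of the finitely many cases. Let $\cM$ be the compositum of the maximal extensions in (1) and (2) for $n=n_0$.
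\end{proof}

\section{The descent set of a Shimura curve}\label{S:main}

\subsection{The conditions on $D$}
For each conjugacy class of $\Gal(\cM/\Q)$ outside $\Gal(\cM/K)$, choose an unramified prime $r\nmid p\ell$ with that Frobenius class. Let $\Sigma_\ell$ be the resulting non-empty finite set of inert primes.

\begin{lm}\label{L:test}
Let $n\ge n_0$ and $L_n\subset N\subset\cM L_n$. If all primes of $L_n$ above $\Sigma_\ell$ split completely in $N$, then $N\subset K[(p\ell)^j]$ for some $j$.
\end{lm}
\begin{proof}
Let $\mathcal N\subset\Gal(\cM L_n/K)$ be generated by the Frobenius elements above $\Sigma_\ell$. It lies in $\Gal(\cM L_n/L_n)$, which injects into $\Gal(\cM/K)$. So its fixed field is $\cM'L_n$, where $\cM'=\cM^{\mathcal N}$, and this field contains $N$. By the choice of $\Sigma_\ell$, Lemma \ref{L:dihedral}(1) applies to $\cM'$.
\end{proof}

We impose the following condition on $D\in\cD$.
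\begin{itemize}
\item[$(*_\ell)$] The prime $\ell$ divides $D$. For every $r\in\Sigma_\ell$ and every integer $b$ with $|b|<2r$, some prime factor of $D$ outside $\Sigma_\ell\cup\{\ell\}$ splits in $\Q(\sqrt{b^2-4r^2})$.
\end{itemize}
Let $\cD_0$ be the set of $D\in\cD$ which satisfy $(*_\ell)$ for some admissible $\ell$.

\begin{prop}\label{P:density}
The set $\cD_0$ has relative density one in $\cD$.
\end{prop}
\begin{proof}
None of the fields in $(*_\ell)$ is $K$, since the only elements of $\cO_K$ of norm $r^2$ are $\pm r$. So for each such field, the primes which are inert in $K$ and split in it form a union of congruence classes of density $1/4$.

Apply the Selberg--Delange method \cite[Chapter II.5]{Te}, detecting the parity of the number of prime factors by the M\"obius function. The number of $D\in\cD$ up to $x$ is asymptotic to a positive multiple of $x(\log x)^{-1/2}$. Only $O(x(\log x)^{-3/4})$ of them have no prime factor in a given set as above, even after finitely many primes are removed from that set. Hence the $D$ which are divisible by $\ell$ and fail $(*_\ell)$ have relative density zero.

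By the same method, the $D$ prime to a finite set $\mathcal L$ of admissible primes have relative density $\prod_{\ell\in\mathcal L}(1+1/\ell)^{-1}$. This tends to zero as $\mathcal L$ grows.
\end{proof}

\subsection{The Galois representations of an adelic point}
Assume $(*_\ell)$ from now on. Let $\mathcal B$ be the quaternion algebra of discriminant $D$, and let $\mathcal R$ be a maximal order. The curve $X=X^D$ is the coarse moduli space of abelian surfaces $A$ with an action $\iota$ of $\mathcal R$. Since $\ell\equiv1\pmod{12}$, it has no elliptic points, and so its genus is at least two.

We recall some facts from \cite{Jo}. As $K$ splits $\mathcal B$, a point of $X$ over a field containing $K$ is represented by a pair $(A,\iota)$ over that field. Over a local field, $A$ has potentially good reduction. For each prime $m$, the Tate module $T_mA$ is free of rank one over $\mathcal R_m$. The Galois group acts through $\End_{\mathcal R}(T_mA)^\x\simeq\mathcal R_m^\x$, and the reduced norm of this action is the cyclotomic character. Put $P_m=\mathcal R_m^\x/\Z_m^\x$.

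Let $F=L_n$ with $n\ge n_0$, and let $x\in X(\A_F)^\desc$. Choose pairs $(A_v,\iota)$ over $F_v$ representing the $x_v$.

\begin{lm}\label{L:rho}
The $A_v$ can be chosen with good reduction. For every prime $m$ there is a continuous homomorphism $\rho_m:G_F\to P_m$, unramified outside $m$, whose restriction to each $G_{F_v}$ is conjugate to the projective representation on $T_mA_v$. Moreover, $\rho_\ell(G_{F_v})=1$ for all $v$ above $\Sigma_\ell$.
\end{lm}
\begin{proof}
Let $v$ lie above $r$. By \cite[Theorem 2]{ST}, an element of inertia acts on $T_mA_v$, for $m\ne r$, with finite order and with reduced trace $b\in\{0,\pm1,\pm2\}$ independent of $m$. If $|b|<2$, then $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ embeds as a non-central subfield of the division algebra $\mathcal B_m$ for every $m\mid D$ with $m\neq r$. No such $m$ can then split in that field. But each of these fields is split at $\ell$, and by $(*_\ell)$ at a second prime factor of $D$. Thus inertia acts by $\pm1$, and a quadratic twist of $A_v$ has good reduction.

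If $r\in\Sigma_\ell$, the residue field at $v$ is $\F_{r^2}$. Frobenius is semisimple, with reduced characteristic polynomial $T^2-bT+r^2$, where $b\in\Z$ is independent of $m$ and $|b|\le2r$. Condition $(*_\ell)$ rules out $|b|<2r$ in the same way. So Frobenius is the scalar $\pm r$.

Since $X$ has no elliptic points, level structures modulo scalars define an \'etale torsor over $X$ under each finite quotient of $P_m$. As $x$ survives descent, there is a homomorphism from $G_F$ to this quotient with the prescribed local restrictions. There are only finitely many, because they all have the same kernel by Chebotarev's theorem. An inverse limit gives $\rho_m$, and the local conjugacies persist by compactness.
\end{proof}

\begin{prop}\label{P:abelian}
The representation $\rho_\ell$ has abelian image, and it is trivial on $G_{F_v}$ whenever $v$ lies above an inert prime $r\nmid p\ell$. If $v\nmid p\ell d_K$ has degree one over $\Q$ and $\beta_v,\ol\beta_v$ are the Frobenius eigenvalues of $A_v$, then $\Q(\beta_v)\simeq K$ and $\beta_v/\ol\beta_v$ is not a root of unity.
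\end{prop}
\begin{proof}
\emph{Step 1: the residual character.} Let $\lambda:\mathcal R_\ell^\x\to\F_{\ell^2}^\x$ be reduction modulo the maximal ideal, and put $\kappa=\lambda^{1-\ell}\circ\rho_\ell$. Since $\lambda^{\ell+1}$ is the reduced norm modulo $\ell$, the character $\kappa^{(\ell+1)/2}$ cuts out $F(\sqrt\ell)$. In particular $\kappa\ne1$.

The character $\kappa^2$ has order dividing the odd number $(\ell+1)/2$, and its conductor divides $\ell$. By Theorem \ref{T:ray}(1) and Lemmas \ref{L:test} and \ref{L:rho}, it factors through $K[(p\ell)^j]$ for some $j\geq n$. The degree of this field over $M_n$ is a product of powers of $p$ and $\ell$, so it is prime to $(\ell+1)/2$. Hence $\kappa$ factors through $\Gal(M_n/L_n)$.

\emph{Step 2: reducibility.} Let $\mathcal G\subset\mathcal R_\ell^\x$ be the inverse image of $\rho_\ell(G_F)$. It acts on $V=K_\ell^2$ through $\mathcal B\otimes K_\ell\simeq{\rm M}_2(K_\ell)$, with distinct residual characters $\lambda$ and $\lambda^\ell$. Suppose that $V$ is irreducible. By Ribet's lemma \cite[Proposition 2.1]{Ri}, there is a stable lattice $T$ such that $T/\ell T$ is a non-split extension of these characters.

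The projective action on $T/\ell T$ cuts out an extension $N/F$. Its group is non-abelian, being an extension of the image of $\kappa$ by a non-trivial unipotent group on which that image acts through $\kappa^{\pm1}$. By Step 1, $NM_n/M_n$ is an abelian $\ell$-extension unramified outside $\ell$.

Let $v\mid\ell$, so that $F_v=K_\ell$. As a $G_{F_v}$-module, $V$ embeds in $T_\ell A_v\otimes K_\ell$. Thus $T/\ell T$ is a subquotient of $A_v[\ell^j]^2$ for some $j$, and it comes from a finite flat group scheme over $\cO_{K,\ell}$ killed by $\ell$. By \cite[Th\'eor\`eme A]{Fo}, the ramification group $G_{K_\ell}^u$, in the usual upper numbering, acts trivially on it for $u>1/(\ell-1)$. The completion $M_{n,w}$ is tamely ramified of degree $\ell+1$ over $K_\ell$, so
\[G_{M_{n,w}}^{2}=G_{K_\ell}^{2/(\ell+1)},\qquad\text{and}\qquad\frac2{\ell+1}>\frac1{\ell-1}.\]
Hence the conductor of $NM_n/M_n$ divides $\fP^2$. By Theorem \ref{T:ray}(2) and Lemma \ref{L:test}, $N$ is abelian over $K$. This is a contradiction.

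So $V$ is reducible. Commutators in $\mathcal G$ are then unipotent elements of a division algebra, and so they are trivial. Thus $\mathcal G$ lies in a subfield isomorphic to $K_\ell$, and $V=\alpha\oplus\ol\alpha$. The ratio $\mu=\alpha/\ol\alpha$ is a character of $G_F$ with the same kernel as $\rho_\ell$, and it reduces to $\kappa^{\pm1}$.

\emph{Step 3: the character $\mu$.} At $v\mid\ell$, the action on $A_v$ makes $\alpha$ a crystalline character of $G_{K_\ell}$. Its Hodge--Tate weights lie in $\{0,1\}$, and $\alpha\ol\alpha$ is cyclotomic. On inertia it is therefore the Lubin--Tate character or its conjugate. By local class field theory, $\mu$ is given on $\cO_{K,\ell}^\x$ by $u\mapsto(u/\ol u)^{\epsilon_v}$ with $\epsilon_v=\pm1$.

The sign $\epsilon_v$ can be read off from $\kappa$. As $M_n/K$ is abelian, $\kappa$ is invariant under conjugation by $G_K$, which permutes the places $v\mid\ell$ transitively. So $\epsilon_v=\epsilon$ is independent of $v$.

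Let $\mu_0$ be the character $u\mapsto(u/\ol u)^\epsilon$ of $\Gal(K[\ell^\infty]L_n/L_n)=\cO_{K,\ell}^\x/\Z_\ell^\x$. Then $\mu/\mu_0$ is everywhere unramified. Its reduction modulo $\ell$ factors through the totally ramified extension $M_n/L_n$, so it is trivial. Thus $\mu/\mu_0$ has finite $\ell$-power order. It is trivial above $\Sigma_\ell$, so it factors through some $K[(p\ell)^j]$ by Theorem \ref{T:ray}(2) and Lemma \ref{L:test}. Consequently $\mu$ is trivial above every inert $r\nmid p\ell$.

Finally, let $v\nmid p\ell d_K$ have degree one, and let $\mathfrak r$ be the split prime of $K$ below it. By the definition of $\mu_0$, some positive power of $\mu({\rm Frob}_v)=(\beta_v/\ol\beta_v)^{\pm1}$ equals $(\pi/\ol\pi)^{\pm1}$, where $\pi\in K$ generates a positive power of $\mathfrak r$. This element generates $K$ and is not a root of unity.
\end{proof}

\subsection{The main theorem}

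\begin{thm}\label{T:main}
Let $D\in\cD$ satisfy $(*_\ell)$ for an admissible prime $\ell$, and let $F$ be a number field with $K\subset F\subset L$. Then every element of $X^D(\A_F)^\desc$ is an $F$-rational Heegner point.
\end{thm}
\begin{proof}
A point of $X(L_n)$ which is an adelic point over $F$ is fixed by $\Gal(L_n/F)$. So by (D1) we may assume that $F=L_n$ with $n\ge n_0$. Keep the notation above.

By Proposition \ref{P:abelian}, the Frobenius of $A_v$ is scalar whenever $v$ lies above an inert prime $r\nmid p\ell$. Lemma \ref{L:dihedral}(2), applied to the finite quotients of the image, shows that $\rho_m$ has abelian image for \emph{every} prime $m$.

Let $\mathcal V$ be the set of primes $v\nmid pDd_K$ of $F$ of degree one. It has density one. Given $m$, choose $v\in\mathcal V$ with $v\nmid m$. A lift of $\rho_m({\rm Frob}_v)$ generates a subalgebra $\mathfrak t_m\simeq K_m$ of $\mathcal B_m$. Since $\beta_v/\ol\beta_v\ne\pm1$, its centralizer in $\mathcal B_m^\x/\Q_m^\x$ is $\mathfrak t_m^\x/\Q_m^\x$. This torus therefore contains the image of $\rho_m$, and $\mathfrak t_m$ does not depend on $v$. Put $\mathfrak o_m=\mathfrak t_m\cap\mathcal R_m$.

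Let $v\in\mathcal V$ lie above $r$, and let $\ol A_v$ be the reduction of $A_v$. By Tate's theorem over finite fields, $\End(\ol A_v,\iota)$ is an order of $K$ whose completion at each $m\ne r$ is isomorphic to $\mathfrak o_m$. Taking one such $v$, we see that $\mathfrak o_m$ is maximal for almost all $m$. Hence there is an integer $f$ with $\mathfrak o_m\simeq\cO_{f,m}$ for all $m$.

Suppose further that $r\nmid f$. The maximal order $\mathfrak o_r$ commutes with the Galois action on $T_rA_v$. By Tate's theorem on $r$-divisible groups, it acts on $(A_v[r^\infty],\iota)$. Reduction gives an injective ring homomorphism
\[\mathfrak o_r\to\End(\ol A_v[r^\infty],\iota)=\End(\ol A_v,\iota)\otimes\Z_r.\]
The target is an order in $K_r$, so this map is bijective. By the Serre--Tate lifting theorem, all endomorphisms of $(\ol A_v,\iota)$ lift, and $\End(A_v,\iota)\simeq\cO_f$.

Thus, for a set of $v$ of density one, $x_v$ lies in the finite subscheme $Z_f\subset X$ of points with complex multiplication by $\cO_f$. By (D2), $x\in Z_f(F)$.
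\end{proof}

Theorem \ref{T:main} and Proposition \ref{P:density} prove Theorem A.

\begin{proof}[Proof of Corollary B]
The first assertion is immediate. A point of $Z_f$ generates $K[f]$ over $K$. If $K[f]\subset L$, the description of inertia in \S\ref{S:not} shows that the prime-to-$p$ part of $f$ is at most $2$. So if $X^D(K_\infty)$ is infinite, then $K_\infty$ contains $K[p^n]$ for all $n$, and $K_\infty=L$.
\end{proof}

\begin{proof}[Proof of Corollary C]
By (D1) and Theorem A, a point of $C(\A_F)^\desc$ maps to a rational point of $X^D$. All its components lie in the finite fibre over that point, so it is rational by (D2).
\end{proof}

\begin{thebibliography}{DHRV}
\bibitem[Ar]{Ar} K. Arai, \emph{Non-existence of points rational over number fields on Shimura curves}, arXiv:1409.3317.
\bibitem[CH]{CH} M. Chida and M.-L. Hsieh, \emph{Special values of anticyclotomic $L$-functions for modular forms}, J. reine angew. Math. 741 (2018).
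\bibitem[Co]{Co} C. Cornut, \emph{Mazur's conjecture on higher Heegner points}, Invent. Math. 148 (2002).
\bibitem[CV1]{CV1} C. Cornut and V. Vatsal, \emph{CM points and quaternion algebras}, Doc. Math. 10 (2005), 263--309.
\bibitem[CV2]{CV2} C. Cornut and V. Vatsal, \emph{Nontriviality of Rankin--Selberg $L$-functions and CM points}, in: $L$-functions and Galois representations, Cambridge Univ. Press, 2007.
\bibitem[Cox]{Cox} D. Cox, \emph{Primes of the form $x^2+ny^2$}, Wiley, 1989.
\bibitem[DHRV]{DHRV} H. Darmon, M. Harris, V. Rotger and A. Venkatesh, \emph{The derived Hecke algebra for dihedral weight one forms}, Michigan Math. J. 72 (2022).
\bibitem[Fo]{Fo} J.-M. Fontaine, \emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$}, Invent. Math. 81 (1985).
\bibitem[Gr]{Gr} B. Gross, \emph{On canonical and quasi-canonical liftings}, Invent. Math. 84 (1986).
\bibitem[HV]{HV} D. Helm and J. F. Voloch, \emph{Finite descent obstruction on curves and modularity}, Bull. London Math. Soc. 43 (2011).
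\bibitem[Jo]{Jo} B. Jordan, \emph{Points on Shimura curves rational over number fields}, J. reine angew. Math. 371 (1986).
\bibitem[La]{La} S. Lang, \emph{Elliptic functions}, 2nd ed., Springer, 1987.
\bibitem[Me]{Me} C. Meyer, \emph{Die Berechnung der Klassenzahl Abelscher K\"orper \"uber quadratischen Zahlk\"orpern}, Akademie-Verlag, 1957.
\bibitem[OA]{OA} OpenAI, \emph{The $p$-adic section conjecture}, preprint, September 2026, github.com/openai/math.
\bibitem[Ra]{Ra} A. Ray, \emph{Rational points on algebraic curves in infinite towers of number fields}, arXiv:2110.02371.
\bibitem[Ri]{Ri} K. Ribet, \emph{A modular construction of unramified $p$-extensions of $\Q(\mu_p)$}, Invent. Math. 34 (1976).
\bibitem[ST]{ST} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968).
\bibitem[SV]{SV} S. Siksek and R. Visser, \emph{Curves with few bad primes over cyclotomic $\Z_\ell$-extensions}, arXiv:2302.02514.
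\bibitem[Sk]{Sk} A. Skorobogatov, \emph{Shimura coverings of Shimura curves and the Manin obstruction}, Math. Res. Lett. 12 (2005).
\bibitem[St]{St} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007).
\bibitem[Te]{Te} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.
\bibitem[Va]{Va} V. Vatsal, \emph{Special values of anticyclotomic $L$-functions}, Duke Math. J. 116 (2003).
\bibitem[Wa]{Wa} L. Washington, \emph{The non-$p$-part of the class number in a cyclotomic $\Z_p$-extension}, Invent. Math. 49 (1978).
\bibitem[ZP]{ZP} Yu. G. Zarhin and A. N. Parshin, \emph{Finiteness problems in Diophantine geometry}, arXiv:0912.4325.
\end{thebibliography}
\end{document}
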